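\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Minimal energy and equidistribution on conformal fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the poppy-seed bagel theorem, known for rectifiable sets, holds on limit sets of geometrically finite Kleinian groups in any dimension, on hyperbolic Julia sets, and on non-lattice self-conformal sets with the open set condition. In particular it holds on the Apollonian gasket.

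More precisely, for every $s$ larger than the dimension $\delta$, the minimal Riesz $s$-energy of $N$ points is asymptotic to a constant times $N^{1+s/\delta}$, and minimizers equidistribute with respect to the conformal measure. Packing and covering numbers also have exact asymptotics.
\end{abstract}

\maketitle

In \cite{HS}, Hardin and Saff determined how strongly repelling particles spread out on a manifold. If $s$ exceeds the dimension $n$, then the least Riesz $s$-energy of $N$ points is asymptotic to a constant times $N^{1+s/n}$, and minimizers become uniformly distributed. This result, extended to rectifiable sets in \cite{BHS08}, is known as the poppy-seed bagel theorem.

On fractals it can fail. Borodachov, Hardin and Saff \cite{BHS07} found self-similar sets, with equal contraction ratios, on which the normalized energy has no limit. Reznikov and Vlasiuk \cite[\S1]{RV} raised the problem of describing the cluster points of the normalized energy, and of the empirical measures of minimizers, on non-rectifiable sets. The counterexamples all have a discrete group of scales. For packing and covering numbers, Lalley showed that limits do exist once this obstruction is removed, first on self-similar sets \cite{La88} and then on limit sets of Schottky groups \cite{La89}.

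Here we solve the energy problem for the standard families of conformal fractals, and extend Lalley's theorem to all geometrically finite groups. These sets may be connected and non-linear. In the presence of cusps, their conformal measures are in general not Ahlfors regular. Our main tool is mixing, used in the way that Margulis and Roblin \cite{Rob} use it to count orbit points.

\subsection{Main results}

We consider a compact set $K\subset\R^d$ of one of the following kinds:
\begin{enumerate}[(K1)]
\item the limit set of a non-elementary geometrically finite group of M\"obius transformations of $\R^d\cup\{\infty\}$;
\item a non-lattice self-conformal set with the open set condition, or a non-lattice mixing conformal repeller (see Section~\ref{sec:exp});
\item the Julia set of a hyperbolic rational map of degree at least two.
\end{enumerate}
In (K1) and (K3) we are assuming that $\infty\notin K$. Let $\delta$ be the Hausdorff dimension of $K$ and $\mu$ its $\delta$-conformal probability measure for the Euclidean metric. In case (K1) this is the Patterson--Sullivan measure. In the other cases it is normalized Hausdorff measure.

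For a finite set $\omega$ and a compact set $A\subset K$, put
\[
E_s(\omega)=\sum_{x,y\in\omega,\ x\ne y}|x-y|^{-s},\qquad
\En_s(A,N)=\inf\{E_s(\omega):\omega\subset A,\ \#\omega=N\}.
\]
The \textbf{packing number} $P(A,\eps)$ is the largest size of an $\eps$-separated subset of $A$, that is, a subset whose points are at mutual distance at least $\eps$. The \textbf{covering number} $M(A,\eps)$ is the least number of closed $\eps$-balls, centred in $K$, that cover $A$.

\begin{introthm}\label{thm:A}
Let $K$ be as in (K1), (K2) or (K3), and let $s>\delta$. There are constants $C_s,c_P,c_M\in(0,\infty)$ such that the following hold for every compact $A\subset K$.
\begin{enumerate}[(i)]
\item (Minimal energy) With the convention that the right side is $+\infty$ if $\mu(A)=0$,
\[
\lim_{N\to\infty}\frac{\En_s(A,N)}{N^{1+s/\delta}}=\frac{C_s}{\mu(A)^{s/\delta}}.
\]
\item (Packing and covering) As $\eps\to0$,
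\[
\eps^\delta P(A,\eps)\to c_P\,\mu(A),\qquad \eps^\delta M(A,\eps)\to c_M\,\mu(A).
\]
\item (Equidistribution) If $\mu(A)>0$, then the normalized counting measures of any asymptotically optimal configurations, for any of the three problems, converge weak-$*$ to $\mu|_A/\mu(A)$.
\end{enumerate}
\end{introthm}

On the Apollonian gasket the statement takes the same form as on a manifold, with a universal constant.

\begin{introcor}\label{cor:B}
Let $\delta=1.3056\ldots$ be the dimension of the Apollonian gasket. For each $s>\delta$ there is $C_s^{\rm Ap}\in(0,\infty)$ such that, for every compact subset $A$ of every bounded Apollonian gasket,
\[
\lim_{N\to\infty}\frac{\En_s(A,N)}{N^{1+s/\delta}}=\frac{C_s^{\rm Ap}}{\mathcal H^\delta(A)^{s/\delta}}.
\]
\end{introcor}

The non-lattice hypothesis in (K2) cannot be dropped, by \cite{BHS07}. Neither can geometric finiteness in (K1). Indeed, let $K\subset\mathbb C$ be the limit set of a finitely generated, geometrically infinite Kleinian group. Then $K$ has dimension $2$ by \cite{BJ} and area zero by \cite{Ag,CG,Can}, so $\eps^2P(K,\eps)\to0$. We do not compute the constants, and we do not treat the critical case $s=\delta$.

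The proof has three steps. We first replace the constraint $\#\omega=N$ by a reward for each point, which makes the energy problem subadditive. We then cut space along a random grid whose cells are a large fixed multiple of the interparticle distance. This expresses the optimal value, up to a small error, as the average of one fixed function of the magnifications of $K$. Finally, mixing shows that such averages converge. For Kleinian groups they are averages over expanding horospheres. We never need to know what optimal configurations look like.

\subsection{Related work}

For self-similar sets with disjoint pieces, Borodachov \cite{Bor} showed that the lower and upper limits of the normalized energy of a compact subset $A$ are each proportional to $\mathcal H^\delta(A)^{-s/\delta}$. He also proved equidistribution along sequences that realize the lower limit. In the lattice case, convergence along special subsequences was proved in \cite{RV,AR}. We have not found the existence of the energy limit in the literature for a non-lattice self-similar set, or for any non-linear fractal of the above kinds.

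Lalley's renewal method was applied to polarization on self-similar sets in \cite{ARVW}. Pokorn\'y and Rauch \cite{PR} gave conditions under which packing and covering numbers of Ahlfors regular sets have exact asymptotics. Thus Theorem~\ref{thm:A}(ii) overlaps with earlier work when $\mu$ is Ahlfors regular. For groups with cusps, the exponent $\delta$ in (ii) is due to Stratmann and Urba\'nski \cite{SU}. On the Apollonian gasket, exact asymptotics are known for the number of circles \cite{KO} and for the area of neighbourhoods \cite{KK}. These quantities, unlike ours, involve no optimization.

Several of our devices have a history. Cutting a subadditive problem into cubes goes back to \cite{BHH}, and shifting the grid to \cite{HM}. The principle that local statistics determine optimal values is familiar from property testing in graphs \cite{BSS,Ele}. Magnifications of conformal fractals were studied dynamically by Bedford and Fisher \cite{BF}. Rewarding points instead of fixing their number is the passage to the grand canonical ensemble.

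\subsection*{Organization}
Section~\ref{sec:costs} introduces three cost functions and a weak form of Ahlfors regularity. Section~\ref{sec:scen} shows that the costs have exact asymptotics whenever $\mu$ has this regularity and the magnifications of $K$ equidistribute. Section~\ref{sec:opt} deduces the conclusions of Theorem~\ref{thm:A} from the same two hypotheses. They are verified for (K2) and (K3) in Section~\ref{sec:exp}, and for (K1) in Section~\ref{sec:gf}, which also proves Corollary~\ref{cor:B}.

\section{Costs and regular measures}\label{sec:costs}

Throughout, $s>\delta>0$ are fixed. We write $B(x,r)$ for a closed ball and $A^r=\{x:\dist(x,A)<r\}$ for an open neighbourhood. The letters $c,C$ denote positive constants that may change from line to line. In Sections~\ref{sec:costs}--\ref{sec:opt} they depend only on $d$, $s$, $\delta$ and $\mu$.

\subsection{Three costs}
Let $S\subset\R^d$ be closed and $A\subset S$ bounded. A \textbf{cost} $F_\eps(A|S)$ is any of the following three quantities: the packing number $P(A,\eps)$; the least number of closed $\eps$-balls centred in $S$ that cover $A$; or
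\[
G(A,\eps):=\sup\{\#\omega-\eps^sE_s(\omega):\omega\subset A\text{ finite}\}.
\]
If two points of $\omega$ are at distance less than $\eps$, deleting one of them increases $\#\omega-\eps^sE_s(\omega)$. So the supremum may be restricted to $\eps$-separated sets.

For a finite set $\omega$ and $L\ge1$, we measure long-range interactions by
\[
U_{L,\eps}(x)=\sum_{y\in\omega,\ |x-y|\ge L\eps}\frac{\eps^s}{|x-y|^s},
\qquad
I_{L,\eps}(\omega)=\sum_{x\in\omega}\min\{1,U_{L,\eps}(x)\}.
\]

\begin{lem}\label{lem:cost}
Each cost has the following properties.
\begin{enumerate}[(a)]
\item $F_{t\eps}(gA|gS)=F_\eps(A|S)$ for every similarity $g$ of ratio $t$.
\item $F_\eps(A|S)$ is monotone and subadditive in $A$, and $0\le F_\eps(A|S)\le P(A,\eps)$.
\item If $0<\eta<1/2$, $A\subset(A')^{\eta\eps}$ and $S'\cap(A')^\eps\subset S^{\eta\eps}$, then
\[
F_\eps(A|S)\le F_{(1-2\eta)\eps}(A'|S').
\]
\item If $A_1,\dots,A_n\subset S$ are at mutual distance at least $L\eps$, with $L>2$, then
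\[
\sum_iF_\eps(A_i|S)\le F_\eps\Big(\bigcup_iA_i\,\Big|\,S\Big)+\sup_\omega I_{L,\eps}(\omega),
\]
where $\omega$ ranges over the $\eps$-separated subsets of $\bigcup_iA_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. For (b), note that all interactions are positive, and that the $\eps$-balls around a maximal $\eps$-separated subset of $A$ cover $A$.

For (c), move each point of an $\eps$-separated subset of $A$ to a point of $A'$ at distance less than $\eta\eps$. Each mutual distance is multiplied by at least $1-2\eta$. This proves the claim for $P$ and $G$. For coverings, take a minimal cover of $A'$ by balls of radius $(1-2\eta)\eps$ centred in $S'$. The centres lie in $(A')^\eps$, so they can be moved into $S$ by less than $\eta\eps$. The $\eps$-balls around the new centres cover $A$.

For packings and coverings, (d) holds without the last term. For $G$, choose $\eps$-separated sets $\omega_i\subset A_i$, and let $\omega$ be their union. Obtain $\omega'$ from $\omega$ by deleting the points with $U_{L,\eps}(x)>1$. Each deletion loses one point and increases no energy. In $\eps^sE_s(\omega')$, the pairs from different $A_i$ contribute at most $\sum_{x\in\omega'}U_{L,\eps}(x)$. Hence
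\[
\#\omega'-\eps^sE_s(\omega')\ge\sum_i\big(\#\omega_i-\eps^sE_s(\omega_i)\big)-I_{L,\eps}(\omega).\qedhere
\]
\end{proof}

\subsection{Regularity in the mean}
Let $\mu$ be a probability measure with compact support $K\subset\R^d$. For $x\in K$ put
\[
D_r(x)=r^{-\delta}\mu(B(x,r)).
\]
Ahlfors regularity says that $D_r$ is bounded above and below for $r\le1$. Cusps force us to ask for less.

\begin{defn}
The measure $\mu$ is \textbf{regular in the mean} if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x\in K$ and $r>0$, and if for some $\theta\in(0,1]$
\begin{equation}\label{eq:mean}
\sup_{0<r\le1}\int\big(D_r^{\theta}+D_r^{-1-\theta}\big)\,d\mu<\infty.
\end{equation}
\end{defn}

Since $D_r\le1$ for $r\ge1$, the integral $\int D_r^\theta\,d\mu$ is then bounded for all $r>0$. We write $\theta'=\theta/(1+\theta)$ and $K(\kappa,\eps)=\{x\in K:D_\eps(x)\ge\kappa\}$.

\begin{lem}\label{lem:reg}
Let $\mu$ be regular in the mean, and let $\eps,\kappa\in(0,1]$ and $L\ge1$.
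\begin{enumerate}[(i)]
\item $P(A,\eps)\le C\eps^{-\delta}\mu(A^\eps)^{\theta'}$ for every $A\subset K$.
\item $P(K\smallsetminus K(\kappa,\eps),\eps)\le C\kappa^\theta\eps^{-\delta}$.
\item $I_{L,\eps}(\omega)\le C\kappa^{-1-\theta}L^{-\theta(s-\delta)}\eps^{-\delta}$ for every $\eps$-separated $\omega\subset K(\kappa,\eps)$.
\item Some $\eps$-separated $\omega\subset K$ has $\#\omega\ge c\eps^{-\delta}$ and $\eps^sE_s(\omega)\le C\#\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega\subset K$ be $\eps$-separated. The balls $B_x=B(x,\eps/3)$, $x\in\omega$, are disjoint. By doubling, $\eps^{-\delta}\mu(B_x)$, $D_\eps(x)$ and $D_\eps(z)$ are comparable for $z\in B_x\cap K$. Therefore
\[
\#\omega\le C\eps^{-\delta}\int_{\bigcup_xB_x}D_\eps^{-1}\,d\mu .
\]
H\"older's inequality and \eqref{eq:mean} give (i). In case (ii) we have $D_\eps\le C\kappa$ on these balls, so $D_\eps^{-1}\le C\kappa^\theta D_\eps^{-1-\theta}$ there. This gives (ii).

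In case (iii), every $B_y$ has measure at least $c\kappa\eps^\delta$. Let $x\in\omega$, $z\in B_x\cap K$ and $j\ge1$. If $|x-y|<2^j\eps$, then $B_y\subset B(z,2^{j+1}\eps)$. So there are at most $C\kappa^{-1}2^{j\delta}D_{2^{j+1}\eps}(z)$ such points $y\in\omega$, and
\[
U_{L,\eps}(x)\le C\kappa^{-1}\sum_{2^j>L}2^{-j(s-\delta)}D_{2^{j+1}\eps}(z).
\]
Apply the inequality $\min\{1,\sum a_j\}\le\sum a_j^\theta$, average over $z\in B_x$, and sum over $x$. We obtain
\[
I_{L,\eps}(\omega)\le C\kappa^{-1-\theta}\eps^{-\delta}\sum_{2^j>L}2^{-j\theta(s-\delta)}\int D_{2^{j+1}\eps}^\theta\,d\mu ,
\]
which proves (iii).

For (iv), use \eqref{eq:mean} to fix $\kappa$, independent of $\eps$, such that $\{\kappa\le D_\eps\le\kappa^{-1}\}$ has measure at least $1/2$. A maximal $\eps$-separated subset $\omega_0$ of this set has at least $\kappa\eps^{-\delta}/2$ points. By (iii), we can fix $L$, again independent of $\eps$, with $I_{L,\eps}(\omega_0)\le\#\omega_0/2$. Let $\omega$ consist of the points of $\omega_0$ with $U_{L,\eps}<1$. It contains at least half of $\omega_0$. Each of its points has at most $(2L+1)^d$ others within distance $L\eps$. Hence $\eps^sE_s(\omega)\le(1+(2L+1)^d)\#\omega$.
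\end{proof}

\section{Sceneries and asymptotic costs}\label{sec:scen}

The \textbf{scenery} of $K$ at a point $x\in\R^d$ and scale $\eps$ is the set $(K-x)/\eps$. Let $\mathscr C$ be the set of closed subsets of $\R^d$. For $S,S'\in\mathscr C$ and $R\ge1$, put
\[
d_S=\min\{1,\dist(\cdot,S)\},\qquad \varrho_R(S,S')=\sup_{|x|\le R}|d_S(x)-d_{S'}(x)|.
\]
A \textbf{test function} of range $R$ is a bounded function $\Psi:\mathscr C\to[0,\infty)$ that is $O(d)$-invariant, is Lipschitz for $\varrho_R$, and vanishes on sets that miss $B(0,R)$.

\begin{defn}
The \textbf{sceneries of $K$ equidistribute} if for every test function $\Psi$ there is $m(\Psi)\in[0,\infty)$ such that, for all $f\in C_c(\R^d)$,
\begin{equation}\label{eq:scen}
\eps^{\delta-d}\int_{\R^d}f(x)\,\Psi\Big(\frac{K-x}{\eps}\Big)\,dx\xrightarrow[\eps\to0]{}m(\Psi)\int f\,d\mu .
\end{equation}
\end{defn}

\begin{thm}\label{thm:cost}
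Suppose that $\mu$ is regular in the mean and that the sceneries of $K$ equidistribute. For each cost $F$ there is $c_F\in(0,\infty)$ such that
\[
\eps^\delta F_\eps(A|K)\xrightarrow[\eps\to0]{}c_F\,\mu(A)\qquad\text{for every compact }A\subset K.
\]
\end{thm}

The proof occupies the rest of this section. We abbreviate $F_\eps(A|K)$ to $F_\eps(A)$, and put
\[
c_F=\liminf_{\eps\to0}\eps^\delta F_\eps(K).
\]
This is finite by Lemma~\ref{lem:reg}(i). It is positive by Lemma~\ref{lem:reg}(iv). Indeed, for the set $\omega$ given there, $P(K,\eps)$ and $M(K,\eps/3)$ are at least $\#\omega$, and $G(K,t\eps)\ge\#\omega/2$ for a small fixed $t$.

\subsection{Stage 1: the cost of one cell}
Fix $0<\eta<1/4$ and $\ell\ge3$. Let
\[
Q=[-\ell/2,\ell/2]^d,\qquad Q^+=[-\ell/2-1,\ell/2+1]^d,
\]
and choose $R$ with $(Q^+)^1\subset B(0,R)$. For $S\in\mathscr C$ put
\[
\Phi(S)=F_1(S\cap Q|S),\qquad \Phi^+(S)=F_{1-2\eta}(S\cap Q^+|S).
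\]
These functions need not be continuous, so we insert a Lipschitz function between them. By Lemma~\ref{lem:cost}(c), the inequality $\varrho_R(S,S')<\eta$ implies $\Phi(S')\le\Phi^+(S)$. Also $0\le\Phi\le b:=P(Q,1)$. It follows that
\[
\Psi_0(S):=\sup_{S'\in\mathscr C}\big\{\Phi(S')-b\eta^{-1}\varrho_R(S,S')\big\}
\]
is bounded, is Lipschitz for $\varrho_R$, and satisfies $\Phi\le\Psi_0\le\Phi^+$. Its average $\Psi(S)=\int_{O(d)}\Psi_0(k^{-1}S)\,dk$ is a test function. Put $c(\eta,\ell)=\ell^{-d}m(\Psi)$.

Now let $0<\eps\le1$ and $\eps'=(1-2\eta)\eps$. Choose $k\in O(d)$ according to Haar measure, and then $u$ uniformly in $\eps kQ$. For $z$ in the random grid $u+\eps\ell k\mathbb Z^d$, set
\[
Q_z=z+\eps kQ,\qquad Q_z^+=z+\eps kQ^+,\qquad Y_z=\Psi_0\big(k^{-1}(K-z)/\eps\big).
\]
The cells $Q_z$ tile $\R^d$. By Lemma~\ref{lem:cost}(a),
\begin{equation}\label{eq:sandwich}
F_\eps(K\cap Q_z)\le Y_z\le F_{\eps'}(K\cap Q_z^+).
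\end{equation}
For $f\in C_c(\R^d)$, the hypothesis \eqref{eq:scen} gives
\begin{equation}\label{eq:avg}
\eps^\delta\,\mathbb E\sum_zf(z)Y_z=\frac{\eps^{\delta-d}}{\ell^d}\int f(x)\Psi\Big(\frac{K-x}\eps\Big)dx\xrightarrow[\eps\to0]{}c(\eta,\ell)\int f\,d\mu .
\end{equation}

Let $A\subset K$ be compact, and let $f\ge0$ equal $1$ near $A$. For small $\eps$, subadditivity and \eqref{eq:sandwich} give $F_\eps(A)\le\sum_zf(z)Y_z$ for every grid. Take expectations, let $\eps\to0$, and take the infimum over $f$. This yields
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0}\eps^\delta F_\eps(A)\le c(\eta,\ell)\,\mu(A).
\end{equation}

\subsection{Stage 2: reassembling the cells}
We show that $c(\eta,\ell)$ can be made at most $c_F$, up to an arbitrarily small error. Fix $0<\kappa\le1$ and $L>2$. Let $W$ be the union of the hyperplanes that bound the cells. We discard the points near $W$ and the points of low density, by setting
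\[
A_z=\big(K(\kappa,\eps')\cap Q_z\big)\smallsetminus W^{L\eps},\qquad
X=\big(K\smallsetminus K(\kappa,\eps')\big)\cup\big(K\cap W^{L\eps}\big).
\]
Since $Q_z^+\smallsetminus Q_z\subset W^{L\eps}$, we have $K\cap Q_z^+\subset A_z\cup(X\cap Q_z^+)$. So \eqref{eq:sandwich} and Lemma~\ref{lem:cost}(b) give
\[
\sum_zY_z\le\sum_zF_{\eps'}(A_z)+\sum_zP(X\cap Q_z^+,\eps').
\]

The sets $A_z$ are at mutual distance at least $L\eps'$, and $\eps/2\le\eps'\le\eps$. By Lemmas~\ref{lem:cost}(d) and~\ref{lem:reg}(iii), the first sum on the right is at most
\[
F_{\eps'}(K)+C\kappa^{-1-\theta}L^{-\theta(s-\delta)}\eps^{-\delta}.
\]
For the second sum, divide the cubes $Q_z^+$ into $2^d$ classes according to the parities of their grid coordinates. Cubes in one class are at distance at least $(\ell-2)\eps\ge\eps'$. Thus the second sum is at most $2^dP(X,\eps')$. By Lemma~\ref{lem:reg}(i) and (ii),
\[
P(X,\eps')\le C\eps^{-\delta}\big(\kappa^\theta+\mu(W^{2L\eps})^{\theta'}\big).
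\]
A given point lies in $W^{2L\eps}$ with probability at most $4dL/\ell$. By Fubini's theorem and Jensen's inequality, $\mathbb E\,\mu(W^{2L\eps})^{\theta'}\le(4dL/\ell)^{\theta'}$.

We now take expectations and apply \eqref{eq:avg} with $f=1$ near $K$. Passing to the lower limit as $\eps\to0$, we find
\[
c(\eta,\ell)\le(1-2\eta)^{-\delta}c_F+C\Big(\kappa^\theta+\kappa^{-1-\theta}L^{-\theta(s-\delta)}+(L/\ell)^{\theta'}\Big).
\]
Choose first $\eta$ and $\kappa$ small, then $L$ large, and finally $\ell$ large. This shows that $\inf c(\eta,\ell)\le c_F$. By \eqref{eq:upper},
\begin{equation}\label{eq:upper2}
\limsup_{\eps\to0}\eps^\delta F_\eps(A)\le c_F\,\mu(A)\qquad\text{for every compact }A\subset K.
\end{equation}
In particular $\eps^\delta F_\eps(K)\to c_F$.

\subsection{Stage 3: compact subsets}
It remains to prove the lower bound for a non-empty compact $A\subset K$. Fix $\tau>0$ and $0<\eta<1/4$. For $\eps<\min\{1,\tau\}$, split $K$ into
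\[
K_1=K\cap A^{\eta\eps},\qquad K_2=(K\cap A^\tau)\smallsetminus A^{\eta\eps},\qquad K_3=K\smallsetminus A^\tau.
\]
Lemma~\ref{lem:cost}(c) gives $F_\eps(K_1)\le F_{(1-2\eta)\eps}(A)$. Since $K_2^{\eta\eps}\subset A^{2\tau}\smallsetminus A$, Lemma~\ref{lem:reg}(i) gives
\[
F_\eps(K_2)\le P(K_2,\eta\eps)\le C(\eta\eps)^{-\delta}\mu(A^{2\tau}\smallsetminus A)^{\theta'}.
\]
The set $K_3$ is compact, so \eqref{eq:upper2} applies to it. By subadditivity,
\[
c_F\le(1-2\eta)^{-\delta}\liminf_{\eps\to0}\eps^\delta F_\eps(A)+C\eta^{-\delta}\mu(A^{2\tau}\smallsetminus A)^{\theta'}+c_F\big(1-\mu(A)\big).
\]
Letting $\tau\to0$ and then $\eta\to0$ completes the proof of Theorem~\ref{thm:cost}.\qed

\section{Equidistribution of optimal configurations}\label{sec:opt}

\begin{thm}\label{thm:opt}
Under the hypotheses of Theorem~\ref{thm:cost}, conclusions (i)--(iii) of Theorem~\ref{thm:A} hold.
\end{thm}

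Conclusion (ii) is contained in Theorem~\ref{thm:cost}. We prove the other two.

\subsection{Fixing the number of points}
Let $a=\delta/s$ and $g=c_G\,\mu(A)$. By Theorem~\ref{thm:cost}, as $\lambda\to\infty$,
\begin{equation}\label{eq:legendre}
H(\lambda):=\max_{N\ge0}\big(\lambda N-\En_s(A,N)\big)=\lambda\,G(A,\lambda^{-1/s})=(g+o(1))\lambda^{1+a}.
\end{equation}
The maximum is attained because only separated configurations matter. For fixed $t>0$, taking $\lambda=(tN)^{1/a}$ gives
\[
\En_s(A,N)\ge\lambda N-H(\lambda)=\big(t^{1/a}-gt^{1+1/a}+o(1)\big)N^{1+1/a}.
\]
If $g=0$, let $t\to\infty$ to obtain (i). If $g>0$, take $t=((1+a)g)^{-1}$. We get the lower bound in (i), with
\[
C_s=a(1+a)^{-1-1/a}c_G^{-1/a}.
\]

For the upper bound, let $N_\lambda$ attain the maximum in \eqref{eq:legendre}. For every $t>0$ we have
\[
H(t\lambda)\ge H(\lambda)+(t-1)\lambda N_\lambda.
\]
Divide by $\lambda^{1+a}$, let $\lambda\to\infty$, and then let $t\to1$ from each side. This gives $N_\lambda\sim(1+a)g\lambda^a$. Consequently
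\[
\En_s(A,N_\lambda)=\lambda N_\lambda-H(\lambda)\sim ag\lambda^{1+a}\sim C_s\,\mu(A)^{-1/a}N_\lambda^{1+1/a}.
\]
Given $\eta>0$ and $N$, choose $\lambda$ with $(1+a)g\lambda^a=(1+\eta)N$. For large $N$ we have $N\le N_\lambda$, so $\En_s(A,N)\le\En_s(A,N_\lambda)$. Letting $N\to\infty$ and then $\eta\to0$ proves (i).

\subsection{Limit distributions}
Suppose that $\mu(A)>0$, and put $\mu_A=\mu|_A/\mu(A)$.

Let $\omega_N\subset A$ have $N$ points, with $E_s(\omega_N)\sim\En_s(A,N)$. Let $\nu$ be a weak-$*$ limit point of their normalized counting measures. Take a closed set $B$ with $\mu(\partial B)=\nu(\partial B)=0$, and put $t=\nu(B)$, $t_0=\mu_A(B)$ and $p=s/\delta$. We have $E_s(\omega_N)\ge E_s(\omega_N\cap B)+E_s(\omega_N\smallsetminus B)$. Applying (i) to $A$, $A\cap B$ and $A\smallsetminus\operatorname{int}B$, we obtain
\[
1\ge\frac{t^{1+p}}{t_0^p}+\frac{(1-t)^{1+p}}{(1-t_0)^p}.
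\]
Here a term with zero numerator is omitted, and any other term with zero denominator is $+\infty$. By strict convexity of $x\mapsto x^{1+p}$, this forces $t=t_0$. Such sets $B$ are closed under finite intersections and generate the Borel sets. Hence $\nu=\mu_A$.

Next let $\omega_\eps\subset A$ be $\eps$-separated, with $\#\omega_\eps\sim P(A,\eps)$. For every closed $B$ we have $\#(\omega_\eps\cap B)\le P(A\cap B,\eps)$. By (ii), $\limsup\#(\omega_\eps\cap B)/\#\omega_\eps\le\mu_A(B)$.

Finally let $\omega_\eps\subset K$ be the centres of a cover of $A$ by $\eps$-balls, with $\#\omega_\eps\sim M(A,\eps)$. If $V$ is open and $B\subset V$ is compact, then $\#(\omega_\eps\cap V)\ge M(A\cap B,\eps)$ for small $\eps$. By (ii) and inner regularity, $\liminf\#(\omega_\eps\cap V)/\#\omega_\eps\ge\mu_A(V)$.

In both cases the portmanteau theorem gives convergence to $\mu_A$. This proves Theorem~\ref{thm:opt}.\qed

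\section{Expanding conformal systems}\label{sec:exp}

From now on, constants may also depend on the test function.

\subsection{Self-conformal sets and repellers}
A \textbf{self-conformal set} is the attractor $K$ of finitely many, and at least two, injective $C^{1+\alpha}$ conformal maps $\phi_i$. They are defined near the closure of a bounded connected open set $V$, send $\overline V$ into $V$, and satisfy $\sup|\phi_i'|<1$. The \textbf{open set condition} asks for a non-empty open $O\subset V$ whose images $\phi_i(O)$ are disjoint subsets of $O$. In this case we set $T=\phi_i^{-1}$ on $\phi_i(K)$, which defines $T$ at $\mu$-almost every point.

A \textbf{mixing conformal repeller} is an infinite compact set $K$ together with a $C^{1+\alpha}$ conformal map $T$, defined on a neighbourhood $V$ of $K$. We require that $K=T(K)$ is the set of points whose orbits stay in $V$, that $|T'|>1$ on $K$, and that $T|_K$ is topologically mixing.

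Either system is \textbf{non-lattice} if the logarithms of the expansion factors of its periodic orbits lie in no discrete subgroup of $\R$. We use the following standard facts \cite{MU,PU}.
\begin{enumerate}[(T1)]
\item The measure $\mu$ is Ahlfors $\delta$-regular. The map $T$ preserves a probability measure $h\mu$, with $h$ bounded above and below.
\item There are an open set $O$ with $\mu(O)=1$ and a radius $r_0>0$ with the following property. For almost every $\xi$, every $n$, and every ball $B=B(T^n\xi,r)\subset O$ with $r\le r_0$, the inverse branch $\phi$ of $T^n$ that sends $T^n\xi$ to $\xi$ is defined and injective on $B$. It satisfies $\phi(K\cap B)=K\cap\phi(B)$ and $\phi^*\mu=|\phi'|^\delta\mu$ on $B$, and
\[
\|D\phi(y)-D\phi(y')\|\le C|\phi'(y')|\,|y-y'|^\alpha\qquad(y,y'\in B).
\]
\item Let $\tau=\log|T'|$. Let $g^t$ be the suspension semiflow on $\{(\xi,u):0\le u<\tau(\xi)\}$, with its invariant probability measure $d\mathfrak m=\bar\tau^{-1}h\,d\mu\,du$, where $\bar\tau=\int\tau h\,d\mu$. In the non-lattice case, $g^t$ is mixing \cite{Rat,PP}.
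\end{enumerate}
For a repeller, (T2) holds with $O=\R^d$. For a self-conformal set, one takes $O$ as in the open set condition and meeting $K$, which is possible by \cite{PRSS}. It has full measure because almost every orbit visits it.

By (T1), $\mu$ is regular in the mean. So Theorem~\ref{thm:A} in case (K2) follows from Theorem~\ref{thm:opt} and the next proposition.

\subsection{The mixing step}

\begin{prop}\label{prop:exp}
In case (K2), the sceneries of $K$ equidistribute.
\end{prop}

\begin{proof}
Let $\Psi$ be a test function of range $R$. We first turn \eqref{eq:scen} into an integral against $\mu$. For $\xi\in K$ and $t\ge0$ put
\[
K_{\xi,t}=e^t(K-\xi),\qquad \mu_{\xi,t}(E)=e^{\delta t}\mu(\xi+e^{-t}E).
\]
By (T1), unit balls centred in $K_{\xi,t}$ have $\mu_{\xi,t}$-measure at least some $c_0>0$. Choose a radial Lipschitz function $\chi$ with $\mathbf 1_{B(0,R+1)}\le\chi\le\mathbf 1_{B(0,R+2)}$, and define the bounded function
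\[
\Theta(\xi,t)=\int_{\R^d}\frac{\chi(y)\,\Psi(K_{\xi,t}-y)}{\max\{c_0,\ \chi*\mu_{\xi,t}(y)\}}\,dy .
\]
Wherever the numerator is non-zero, the denominator equals $\chi*\mu_{\xi,t}(y)$. Put $\eps=e^{-t}$ and substitute $x=\xi+\eps y$. Fubini's theorem shows that $\int f(\xi)\Theta(\xi,t)\,d\mu(\xi)$ is the left side of \eqref{eq:scen}, with $f(x)$ replaced by a weighted average of $f$ over $K\cap B(x,(R+2)\eps)$. As $f$ is uniformly continuous and $\Theta$ is bounded, it suffices to show that
\begin{equation}\label{eq:theta}
\int f(\xi)\,\Theta(\xi,t)\,d\mu(\xi)\xrightarrow[t\to\infty]{}m(\Psi)\int f\,d\mu
\end{equation}
for some constant $m(\Psi)$.

We need a stability property of $\Theta$. Let $R'=2R+5$ and $B'=B(0,R')$. Suppose that $\Xi:B'\to\R^d$ is an injective conformal map with $\Xi(0)=0$ and $\|D\Xi-k\|\le\beta$, for some $k\in O(d)$. Suppose also that
\[
\Xi(K_{\xi',t'}\cap B')=K_{\xi,t}\cap\Xi(B'),\qquad \Xi^*\mu_{\xi,t}=|\Xi'|^\delta\mu_{\xi',t'}.
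\]
We claim that
\begin{equation}\label{eq:stable}
|\Theta(\xi,t)-\Theta(\xi',t')|\le C\beta.
\end{equation}
We may assume that $\beta R'<1$, since $\Theta$ is bounded. We may assume that $k$ is the identity, since the formula for $\Theta$ is rotation invariant. Then $\Xi$ moves points by at most $R'\beta$, and its image contains $B(0,2R+4)$. Only the parts of the sets and measures inside this last ball enter the formula. As $\Psi$ and $\chi$ are Lipschitz, the numerators and denominators differ by at most $C\beta$. This proves \eqref{eq:stable}.

Applied to dilations, \eqref{eq:stable} shows that $\Theta$ is uniformly Lipschitz in $t$. Next fix $b$ with $R'e^{-b}\le r_0$, and define on the suspension space
\[
\Theta_b(\xi,u)=\Theta(\xi,b+u),\qquad \mathcal B_b=\{(\xi,u):B(\xi,R'e^{-b})\not\subset O\}.
\]
Since $O$ is open and of full measure, $\mathfrak m(\mathcal B_b)\to0$ as $b\to\infty$. Suppose that $t>b$ and $g^{t-b}(\xi,0)=(\xi',u)\notin\mathcal B_b$. Then $\xi'=T^n\xi$ for some $n$, and the corresponding inverse branch has $|\phi'(\xi')|=e^{-(t-b-u)}$. By (T2), the map
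\[
\Xi(y)=e^t\big(\phi(\xi'+e^{-b-u}y)-\xi\big)
\]
satisfies the hypotheses of \eqref{eq:stable}, with $t'=b+u$ and $\beta=Ce^{-\alpha b}$. Therefore
\[
\big|\Theta(\xi,t)-\Theta_b\big(g^{t-b}(\xi,0)\big)\big|\le Ce^{-\alpha b}.
\]

Finally we thicken the base of the suspension. For $0<\sigma<\inf\tau$ put
\[
f_\sigma(\xi,v)=\frac{\bar\tau f(\xi)}{\sigma h(\xi)}\mathbf 1_{[0,\sigma]}(v),
\]
so that $\int f_\sigma\,d\mathfrak m=\int f\,d\mu$. Note that $g^{t-b}(\xi,v)=g^{t+v-b}(\xi,0)$. The two estimates above give
\begin{multline*}
\Big|\int f\,\Theta(\cdot,t)\,d\mu-\int f_\sigma\cdot(\Theta_b\circ g^{t-b})\,d\mathfrak m\Big|\\
\le C\|f\|_\infty(\sigma+e^{-\alpha b})+C\int|f_\sigma|\cdot(\mathbf 1_{\mathcal B_b}\circ g^{t-b})\,d\mathfrak m .
\end{multline*}
Let $t\to\infty$, use (T3), and then let $\sigma\to0$. Every limit point of the left side of \eqref{eq:theta} lies within $C\|f\|_\infty(e^{-\alpha b}+\mathfrak m(\mathcal B_b))$ of $\int f\,d\mu\int\Theta_b\,d\mathfrak m$. Taking $f=1$ on $K$ shows that $\int\Theta_b\,d\mathfrak m$ has a limit $m(\Psi)$ as $b\to\infty$. Then \eqref{eq:theta} follows for all $f$.
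\end{proof}

\subsection{Julia sets}
A hyperbolic Julia set $K\subset\mathbb C$ is a mixing conformal repeller for some iterate of the map. Suppose that the map is not conjugate to a monomial $z^{\pm n}$. Oh and Winter \cite[Theorem 1.1]{OW} proved that the number of its primitive periodic orbits in $K$ with expansion factor less than $t$ is asymptotic to $\mathrm{Li}(t^\delta)$. This is impossible for a lattice system, and passing to an iterate preserves the non-lattice property. So we are in case (K2). If the map is conjugate to a monomial, then $K$ is a circle, and so the limit set of a Fuchsian lattice. Thus (K3) reduces to (K2) and (K1).

\section{Geometrically finite groups}\label{sec:gf}

Let $K$ be the limit set of a group $\Gamma$ as in (K1), acting on $\HH^{d+1}=\R^d\times(0,\infty)$. Geometrically finite groups are finitely generated \cite{Bow}. By Selberg's lemma we may therefore assume that $\Gamma$ is torsion-free and preserves orientation. This does not change $K$, $\delta$ or $\mu$.

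\subsection{Cusps and horospheres}
Fix a $\Gamma$-invariant family of disjoint open horoballs $H_p$, one at each parabolic fixed point $p$. After shrinking them uniformly, we may assume that their Euclidean diameters $r_p$ are at most $1$. Disjointness means that $|p-p'|^2\ge r_pr_{p'}$ for $p\neq p'$. Let $\rho$ be the hyperbolic distance to the complement of $\bigcup_pH_p$. For $(x,r)\in H_p$,
\begin{equation}\label{eq:depth}
e^{\rho(x,r)}=\frac{r_p\,r}{|x-p|^2+r^2}.
\end{equation}
By geometric finiteness, for each $j$, the points that are within distance $j$ of the convex hull of $K$ and have $\rho\le j$ project to a compact subset of $\Gamma\backslash\HH^{d+1}$.

The rank $k$ of every cusp satisfies $k<2\delta$. The global measure formula of Sullivan \cite{Sul} and Stratmann--Velani \cite{SV} states that
\begin{equation}\label{eq:gmf}
D_r(\xi)\asymp e^{(k-\delta)\rho(\xi,r)}\qquad(\xi\in K,\ 0<r\le1),
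\end{equation}
where $k$ is the rank of $p$ if $(\xi,r)\in H_p$. Outside the horoballs the right side is $1$. The formula is usually stated along rays from a base point. The point $(\xi,r)$ stays at bounded distance from the corresponding point of such a ray, so the two forms are equivalent.

Our dynamical input is the equidistribution of expanding horospheres, which is a consequence of mixing of the geodesic flow. Write $v_{x,\eps}$ for the downward unit vector at $(x,\eps)$.

\begin{thm}[Roblin \cite{Rob}; Oh--Shah {\cite[Theorem 1.8]{OS}}]\label{thm:horo}
There is a locally finite measure $\mathfrak b$ on $\Gamma\backslash T^1\HH^{d+1}$, proportional to the Burger--Roblin measure, such that for all $\psi\in C_c(\Gamma\backslash T^1\HH^{d+1})$ and $f\in C_c(\R^d)$,
\[
\eps^{\delta-d}\int f(x)\,\psi(v_{x,\eps})\,dx\xrightarrow[\eps\to0]{}\int\psi\,d\mathfrak b\int f\,d\mu .
\]
\end{thm}

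This is the cited theorem for the horosphere based at $\infty$. It applies because geometrically finite groups have finite Bowen--Margulis--Sullivan measure, and because the Patterson--Sullivan measure of this horosphere is a multiple of $\mu$, hence finite. The theorem is stated in \cite{OS} for indicator functions of sets with $\mu$-null boundary, and extends to continuous $f$ by uniform approximation.

\subsection{Regularity of the Patterson--Sullivan measure}
For $j\ge1$, let $E_{k,j}(r)$ be the set of $\xi\in K$ such that $(\xi,r)$ lies in a horoball of rank $k$ and $\rho(\xi,r)\ge j$. The following estimate is standard, and we include its short proof.

\begin{lem}\label{lem:tail}
For $0<r\le1$ we have $\mu(E_{k,j}(r))\le Ce^{-j(2\delta-k)}$.
\end{lem}

\begin{proof}
For $0<u\le1$, the points $p$ with $u<r_p\le2u$ are $u$-separated. By \eqref{eq:depth} and \eqref{eq:gmf}, the balls $B(p,u/3)$ have measure comparable to $u^\delta$. So there are at most $Cu^{-\delta}$ such points. Since $k<2\delta$, summing over dyadic ranges gives
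\begin{equation}\label{eq:count}
\sum_{r_p\ge u}r_p^{k/2}\le Cu^{k/2-\delta}\qquad(u>0).
\end{equation}
Suppose that $(\xi,r)\in H_p$, where $p$ has rank $k$, and that $\rho(\xi,r)\ge j$. By \eqref{eq:depth},
\[
r_p\ge re^j,\qquad |\xi-p|\le t_p:=(r_pre^{-j})^{1/2}\le r_p.
\]
Since $\rho(p,t_p)=\log(r_p/t_p)$, formula \eqref{eq:gmf} gives
\[
\mu(B(p,t_p))\le Ct_p^{2\delta-k}r_p^{k-\delta}=Cr_p^{k/2}(re^{-j})^{\delta-k/2}.
\]
Sum over $p$, using \eqref{eq:count} with $u=re^j$.
\end{proof}

\begin{prop}\label{prop:gfreg}
In case (K1), $\mu$ is regular in the mean.
\end{prop}

\begin{proof}
The function $(k-\delta)\rho$ is Lipschitz on $\HH^{d+1}$, and the points $(\xi,r)$ and $(\xi,2r)$ are at distance $\log2$. So \eqref{eq:gmf} shows that $\mu$ is doubling. By \eqref{eq:gmf} and Lemma~\ref{lem:tail}, for any fixed real $q$ and all $0<r\le1$,
\[
\int D_r^q\,d\mu\le C+C\sum_k\sum_{j\ge1}\exp\big(j\,[\,q(k-\delta)-(2\delta-k)\,]\big),
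\]
where $k$ runs over the ranks of the cusps. The expression in square brackets equals $k-2\delta<0$ at $q=0$, and $-\delta<0$ at $q=-1$. It is therefore negative at $q=\theta$ and $q=-1-\theta$ for small $\theta>0$.
\end{proof}

\subsection{Equidistribution of sceneries}

\begin{prop}\label{prop:gfscen}
In case (K1), the sceneries of $K$ equidistribute.
\end{prop}

\begin{proof}
Let $\Psi$ be a test function of range $R$. Given $v\in T^1\HH^{d+1}$, choose an isometry $g$ with $gv_{0,1}=v$, and set
\[
\psi(v)=\Psi(g^{-1}K\cap\R^d).
\]
This is well defined because the stabilizer of $v_{0,1}$ is $O(d)$. It is bounded and continuous, and it is $\Gamma$-invariant because $K$ is. Taking $g(y)=x+\eps y$ shows that
\[
\psi(v_{x,\eps})=\Psi\big((K-x)/\eps\big).
\]
Theorem~\ref{thm:horo} does not apply to $\psi$ directly, since $\psi$ need not have compact support modulo $\Gamma$.

Let $\eps\le1$, and suppose that $\psi(v_{x,\eps})\ne0$. Then some $\xi\in K$ has $|x-\xi|\le R\eps$, so $(x,\eps)$ is within hyperbolic distance $R$ of $(\xi,\eps)$. Choose $\xi'\in K$ with $|\xi-\xi'|\ge\frac12\operatorname{diam}K$. The point $(\xi,\eps)$ is at uniformly bounded distance from the geodesic $(\xi\,\xi')$, and hence from the convex hull of $K$. Put
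\[
E_j=\{\zeta\in K:\rho(\zeta,\eps)\ge j\},\qquad j\geq 1.
\]
If $\xi\notin E_j$, it follows that $v_{x,\eps}$ projects into a compact set $Z_j\subset\Gamma\backslash T^1\HH^{d+1}$ that depends only on $j$ and $R$. Choose a continuous, compactly supported function $\chi_j$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $Z_j$. Then $((1-\chi_j)\psi)(v_{x,\eps})$ vanishes unless $x$ is within distance $R\eps$ of $E_j$.

The set of these $x$ has Lebesgue measure at most $C\eps^dP(E_j,\eps)$. For $j\ge2$ we have $K\cap E_j^\eps\subset E_{j-1}$, because $\rho$ is $1$-Lipschitz. By Lemma~\ref{lem:reg}(i), which applies thanks to Proposition~\ref{prop:gfreg}, and by Lemma~\ref{lem:tail},
\[
\eps^{\delta-d}\int\big((1-\chi_j)\psi\big)(v_{x,\eps})\,dx\le C\mu(E_{j-1})^{\theta'}\le Ce^{-cj},
\]
uniformly in $\eps\le1$.

Now apply Theorem~\ref{thm:horo} to $\chi_j\psi$. Every limit point of the left side of \eqref{eq:scen} lies within $C\|f\|_\infty e^{-cj}$ of $\int\chi_j\psi\,d\mathfrak b\int f\,d\mu$. Taking $f=1$ on $K$ shows that $\int\chi_j\psi\,d\mathfrak b$ has a finite limit $m(\Psi)$ as $j\to\infty$. Then \eqref{eq:scen} follows for all $f$.
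\end{proof}

Propositions~\ref{prop:gfreg} and~\ref{prop:gfscen}, together with Theorem~\ref{thm:opt}, prove Theorem~\ref{thm:A} in case (K1). This completes its proof in all cases.

\subsection{The Apollonian gasket}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
A bounded Apollonian gasket $K$ is the limit set of a geometrically finite group whose cusps all have rank $1<\delta$. By \cite{Sul}, $\mu$ is then a positive, finite multiple of $\mathcal H^\delta|_K$. Theorem~\ref{thm:A} gives the stated limit, with a constant $C(K)$ that does not depend on $A$.

Any other bounded Apollonian gasket is $gK$ for a M\"obius transformation $g$. Let $\xi\in K$ and $A_r=K\cap B(\xi,r)$, which has positive measure. As $r\to0$, the map $g$ multiplies all distances in $A_r$ by $(1+o(1))|g'(\xi)|$. The product $\En_s(A,N)\mathcal H^\delta(A)^{s/\delta}$ is invariant under scaling. Comparing $A_r$ with $gA_r$ therefore gives $C(gK)=(1+o(1))C(K)$, and so $C(gK)=C(K)$.
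\end{proof}

\begin{thebibliography}{ARVW}

\bibitem[Ag]{Ag} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem[AR]{AR} A. Anderson and A. Reznikov, \emph{Minimal Riesz energy on balanced fractal sets}, arXiv:2009.11441.

\bibitem[ARVW]{ARVW} A. Anderson, A. Reznikov, O. Vlasiuk and E. White, \emph{Polarization and covering on sets of low smoothness}, arXiv:2106.11956.

\bibitem[BHH]{BHH} J. Beardwood, J. Halton and J. Hammersley, \emph{The shortest path through many points}, Proc. Cambridge Philos. Soc. 55 (1959).

\bibitem[BF]{BF} T. Bedford and A. Fisher, \emph{Ratio geometry, rigidity and the scenery process for hyperbolic Cantor sets}, Ergodic Theory Dynam. Systems 17 (1997).

\bibitem[BSS]{BSS} I. Benjamini, O. Schramm and A. Shapira, \emph{Every minor-closed property of sparse graphs is testable}, Adv. Math. 223 (2010).

\bibitem[BJ]{BJ} C. Bishop and P. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997).

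\bibitem[Bor]{Bor} S. Borodachov, \emph{Asymptotics for the minimum Riesz energy and best-packing on sets of finite packing premeasure}, Publ. Mat. 56 (2012).

\bibitem[BHS07]{BHS07} S. Borodachov, D. Hardin and E. Saff, \emph{Asymptotics of best-packing on rectifiable sets}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[BHS08]{BHS08} S. Borodachov, D. Hardin and E. Saff, \emph{Asymptotics for discrete weighted minimal Riesz energy problems on rectifiable sets}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[Bow]{Bow} B. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993).

\bibitem[CG]{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).

\bibitem[Can]{Can} R. Canary, \emph{Ends of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 6 (1993).

\bibitem[Ele]{Ele} G. Elek, \emph{Parameter testing in bounded degree graphs of subexponential growth}, Random Structures Algorithms 37 (2010).

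\bibitem[HS]{HS} D. Hardin and E. Saff, \emph{Minimal Riesz energy point configurations for rectifiable $d$-dimensional manifolds}, Adv. Math. 193 (2005).

\bibitem[HM]{HM} D. Hochbaum and W. Maass, \emph{Approximation schemes for covering and packing problems in image processing and VLSI}, J. ACM 32 (1985).

\bibitem[KK]{KK} M. Kesseb\"ohmer and S. Kombrink, \emph{Minkowski measurability of infinite conformal graph directed systems and application to Apollonian packings}, arXiv:1702.02854.

\bibitem[KO]{KO} A. Kontorovich and H. Oh, \emph{Apollonian circle packings and closed horospheres on hyperbolic 3-manifolds}, J. Amer. Math. Soc. 24 (2011).

\bibitem[La88]{La88} S. Lalley, \emph{The packing and covering functions of some self-similar fractals}, Indiana Univ. Math. J. 37 (1988).

\bibitem[La89]{La89} S. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989).

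\bibitem[MU]{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph directed Markov systems}, Cambridge Univ. Press, 2003.

\bibitem[OS]{OS} H. Oh and N. Shah, \emph{Equidistribution and counting for orbits of geometrically finite hyperbolic groups}, J. Amer. Math. Soc. 26 (2013).

\bibitem[OW]{OW} H. Oh and D. Winter, \emph{Prime number theorems and holonomies for hyperbolic rational maps}, Invent. Math. 208 (2017).

\bibitem[PP]{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem[PRSS]{PRSS} Y. Peres, M. Rams, K. Simon and B. Solomyak, \emph{Equivalence of positive Hausdorff measure and the open set condition for self-conformal sets}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem[PR]{PR} D. Pokorn\'y and M. Rauch, \emph{On the asymptotics of counting functions for Ahlfors regular sets}, arXiv:1906.09600.

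\bibitem[PU]{PU} F. Przytycki and M. Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, Cambridge Univ. Press, 2010.

\bibitem[Rat]{Rat} M. Ratner, \emph{Anosov flows with Gibbs measures are also Bernoullian}, Israel J. Math. 17 (1974).

\bibitem[RV]{RV} A. Reznikov and O. Vlasiuk, \emph{Riesz energy on self-similar sets}, arXiv:1810.01557.

\bibitem[Rob]{Rob} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[SU]{SU} B. Stratmann and M. Urba\'nski, \emph{The box-counting dimension for geometrically finite Kleinian groups}, Fund. Math. 149 (1996).

\bibitem[SV]{SV} B. Stratmann and S. Velani, \emph{The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. 71 (1995).

\bibitem[Sul]{Sul} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984).

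\end{thebibliography}

\end{document}
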